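\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dif{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\te{\theta}
\def\vt{\vartheta}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ka{\kappa}
\def\ep{\epsilon}
\def\varep{\varepsilon}
\def\R{{\mathbb R}}
\def\brho{{\bar\rho}}
\def\lr#1{\langle{#1}\rangle}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cI{{\mathcal I}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\cG{{\mathcal G}}
\def\re{{\mathsf{Re}}\,}
\def\im{{\mathsf{Im}}\,}
\def\pf{\noindent Proof: }
\def\qed{\hfill{$\Box$}\vspace{2mm}}

\begin{document}

\title{On the Cauchy problem for operators with double characteristics, a short proof in the transition case}
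\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Nishitani on second order hyperbolic operators whose Hamilton map changes its spectral type across a hypersurface of the double characteristic manifold. If no bicharacteristic is tangent to this manifold and the subprincipal symbol satisfies a strict form of Melrose's condition, then the Cauchy problem is well-posed in all Gevrey classes. We turn the equation into a symmetric first order system and estimate it with one metric and one weight. The proof covers the three types of transition and needs no restriction on the spatial dimension.
\end{abstract}

\section{Introduction}

We study, near the origin of $\R^{1+n}$, the operator
\[
P=-D_0^2+A_1(x,D')D_0+A_2(x,D')=-(D_0-A)^2+B,\qquad A=A_1/2,
\]
where $x=(x_0,x')$ and $A_j$ is a classical pseudodifferential operator of order $j$ in $x'$, smooth in $x_0$. Let $a_1$ be the principal symbol of $A$, and let $a$, $b$ be the terms of degree $2$, $1$ in the Weyl symbol of $B$. The principal symbol of $P$ is
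\[
p=-\tau^2+a(x,\xi'),\qquad \tau=\xi_0-a_1(x,\xi'),
\]
and $P_{sub}=b$ where $\tau=0$. Hyperbolicity means that $a_1$ is real and $a\geq0$.

Suppose that the double characteristic set $\Sigma$ is a manifold of codimension $3$, on which $p$ vanishes exactly to second order and the symplectic form has constant rank. By the Morse lemma, locally $a=\phi_1^2+\phi_2^2$ and $\Sigma=\{\tau=\phi_1=\phi_2=0\}$. The eigenvalues of the Hamilton map $F_p$ on $\Sigma$ are $0$ and $\pm\sqrt{\Delta}$, where
\[
\Delta=\{\tau,\phi_1\}^2+\{\tau,\phi_2\}^2-\{\phi_1,\phi_2\}^2 .
\]
Put $\Sigma^{\pm}=\Sigma\cap\{\pm\Delta>0\}$, $e=\max(\Delta,0)^{1/2}$ and $\mu=\max(-\Delta,0)^{1/2}$. Thus $p$ is effectively hyperbolic exactly on $\Sigma^+$. The spectral structure of $F_p$ is said to change simply if $S=\Sigma\cap\{\Delta=0\}$ is a hypersurface of $\Sigma$ and, for some local defining function $\vt$ of $S$,
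\begin{equation}
\label{eq:simple}
{\rm (i)}\;\;\Delta=-\vt^2,\qquad{\rm (ii)}\;\;\Delta=\vt^2\qquad\mbox{or}\qquad{\rm (iii)}\;\;\Delta=\vt .
\end{equation}
Our purpose is to give a short and self-contained proof of the following result.

\begin{thm}
\label{thm:main}
Assume \eqref{eq:simple}, that no bicharacteristic is tangent to $\Sigma$, and that for some $\ep>0$, $C>0$
\begin{equation}
\label{eq:Mel}
(1-\ep)\mu+\re P_{sub}\geq\ep,\qquad|\im P_{sub}|\leq Ce\qquad\mbox{on}\;\;\Sigma\cap\{|\xi|=1\}.
\end{equation}
Then the Cauchy problem for $P$ is well-posed in the Gevrey class $\ga^{(s)}$ for every $s>1$.
\end{thm}

With the additional hypothesis $n=2$ in the case (iii), this is the main theorem of Nishitani \cite{Ni4}. That paper proves the case (iii). It takes the case (i) from \cite{BPP,Ni1}, the case (ii) and the analysis of bicharacteristics from \cite{Ni2}, and the passage from microlocal estimates to well-posedness from \cite{Ni3}. We use none of these results. Our tools are the Weyl--H\"ormander calculus with the Fefferman--Phong inequality \cite{Hobook} and the unstable manifold theorem. We know of no earlier proof of the case (iii) for $n>2$.

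Several ideas are borrowed. The energy method based on a decomposition $-M\La+Q$ goes back to Ivrii \cite{Iv} and H\"ormander \cite{Ho}. The correction of $\La$ by terms like $\te\phi_1$ and $\phi_1^3$, and the use of a logarithmic weight in $\phi_2$ on the effectively hyperbolic side, come from \cite{Ni2,Ni4}. The geometric facts of Section \ref{sec:idea} are close to those in \cite{Ni2,Ni4,BN}. In Section \ref{sec:proof} we conjugate by Gevrey weights as in \cite{Ka}, microlocalize by logarithmic weights as in \cite{KW}, and add a damping term away from the reference point as in \cite{Ni5}. What is new is the scale $R$ and the metric of Section \ref{sec:metric}, the weights built on them, and the reduction of the estimate to one inequality for a symmetric system.

\begin{rem}
\label{rem:meaning}\rm
As any statement about Gevrey solutions requires, the symbols of the $A_j$ are taken to be of class $s$ in $x'$:
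\[
|\dif_{x_0}^i\dif_{x'}^{\be}\dif_{\xi'}^{\al}A_j|\leq C_{i\al}C^{|\be|}\be!^s\lr{\xi'}^{j-|\al|}.
\]
Let $\cG=\bigcup_{\de>0}e^{-\de\lr{D'}^{1/s}}L^2(\R^n)$, so that $\ga_0^{(s)}\subset\cG\subset\ga^{(s)}$. We find $T>0$, a neighborhood $\Omega$ of $0\in\R^n$ and an operator $P'$ such that $P'u=Pu$ in $[0,T]\times\Omega$ for all $u$, and such that
\[
P'u=f\in C^{\infty}([0,T];\cG),\qquad u(0),\;D_0u(0)\;\mbox{ given in }\cG
\]
has a unique solution $u\in C^{\infty}([0,T];\cG)$, depending continuously on the data. If $P$ is a differential operator with coefficients in $\ga^{(s)}$, the Cauchy problem for $P$ also has local uniqueness.
\end{rem}

\begin{rem}\rm
In the introduction of \cite{Ni4} a simple change is described by $|\Delta|^{1/2}\approx{\rm dist}(\cdot,S)$. This is \eqref{eq:simple} in the cases (i) and (ii). A smooth function of that size cannot change sign across $S$, and in the case (iii) the hypothesis used in \cite{Ni4} is \eqref{eq:simple}; see formula (2.1) there.
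\end{rem}

\section{Idea of the proof of Theorem \ref{thm:main}}
\label{sec:idea}

We work at frequency $1/h$. Near $S$ the symbol is essentially $-\tau^2+\eta^2+y^2$, with $\{\eta,y\}=1$ and $\{\tau-\eta,y\}=\te$, where $\te$ has the sign of $\Delta$. Let $R$ be a smooth version of $\max\big(-\te,(y^2+\eta^4+h)^{1/2}\big)$ and put $\la=(1-R)\eta$. Then $p+h\re b$ equals $-(\tau+\la)(\tau-\la)$ plus three squares, so the equation becomes a symmetric system.

The dangerous coefficient of this system comes from $\{\tau-\la,y\}\approx\te+R$. It vanishes where $R=-\te$, and elsewhere it is dominated by the derivative of the weight $(y/R)\log(R/h)$. All these symbols vary on the scale $R$ in $y$, $\te$ and on the scale $R^{1/2}$ in the other directions. We write this down directly as a metric. Hence no special homogeneous symplectic coordinates are needed, and it is in the choice of such coordinates that $n=2$ enters in \cite{Ni4}. The case (i) calls for a different weight, which is constructed in Section \ref{sec:case1}; that section is not needed for the other cases.

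We first make the assumptions explicit. Write $t=x_0$ and $X=(x',\xi')$, and let $O(f_1,\ldots,f_j)$ stand for a linear combination of the $f_i$ with smooth coefficients. We identify $\Sigma$ with its projection $\{a=0\}$. The functions introduced below need not be homogeneous.

\begin{lem}
\label{lem:normal}
Near $\brho\in S\cup\Sigma^+$ there are smooth real functions $\eta,y,\te,k,b_2$ and $\al>0$ of $(t,X)$ such that, with $V=\{\tau-\eta,\cdot\}$,
\begin{gather}
\label{eq:normal}
a=\eta^2+\al^2y^2,\qquad V\eta=O(\eta,y),\qquad Vy=\te+k\eta+O(\eta^2,y),\\
\label{eq:commute}
\{\eta,\te\}=\{y,\te\}=0,\qquad\{\tau+\eta,y\}>0,\\
\label{eq:sub}
\re b>0,\qquad\im b=b_2+O(\eta,y),\qquad b_2^2\leq C\max(\te,0).
\end{gather}
If $\brho\in\Sigma^+$ then $\te=1$ and $k=0$. If $\brho\in S$ then $\{\eta,y\}=1$, and $\te=-\vt^2$, $\vt^2$, $\vt$ in the cases {\rm(i), (ii), (iii)} respectively, where $\vt$ commutes with $\eta$, $y$ and defines $S$ in $\Sigma$.
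\end{lem}

\pf
The matrix of Poisson brackets of $\tau,\phi_1,\phi_2$ has constant rank on $\Sigma$ and is not zero off $S$, so it never vanishes. As $\Delta(\brho)\geq0$, the vector $(\{\tau,\phi_1\},\{\tau,\phi_2\})$ is not zero. After rotating $(\phi_1,\phi_2)$ through a smooth angle we have $\{\tau,\phi_1\}=0$ and $\{\tau,\phi_2\}>0$ on $\Sigma$. Put $\eta=\phi_1$. If $\brho\in\Sigma^+$ then $\{\tau\pm\eta,\phi_2\}>0$, and we take $y=\phi_2/V\phi_2$, $b_2=\im b$.

If $\brho\in S$ then $\{\eta,\phi_2\}\neq0$, and we choose the sign of $\eta$ to make it positive. Solve $\{\eta,y\}=1$ with $y=0$ on $\phi_2=0$, so that $\phi_2=\al y$. The fields $H_\eta$, $H_y$ commute and are transversal to $\Sigma$. Hence every function on $\Sigma$ has an extension commuting with $\eta$ and $y$. Extending coordinates $(t,z)$ of $\Sigma$, we get coordinates $(t,\eta,y,z)$ in which $H_\eta=\dif_y$ and $H_y=-\dif_\eta$. Taylor's formula now defines $\te$, $k$, $b_2$ as functions of $(t,z)$. On $\Sigma$ we have $1+\te=\{\tau,y\}>0$ and $\Delta=\al^2\te(2+\te)$. The remaining assertions follow from \eqref{eq:simple} and \eqref{eq:Mel}.
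\qed

Put $\nu=V\vt$ if $\brho\in S$ is in the case (i), and $\nu=0$ otherwise. The absence of tangent bicharacteristics is used only in the next statement.

\begin{pro}
\label{pro:geom}
Near $\brho$ we have
\[
|k|\leq C(|\te|^{1/2}+|\nu|+|\eta|+|y|),\qquad
|V\te|\leq C(|\te|+|\te|^{1/2}|\nu|+\eta^2+|y|).
\]
\end{pro}

\pf
We may assume $\brho\in S$. We claim that, on $S$,
\begin{equation}
\label{eq:onS}
\al|k|\leq4|V\vt|\;\;\mbox{in the case (i)},\qquad k=V\vt=0\;\;\mbox{in the cases (ii), (iii)}.
\end{equation}
This gives the first inequality. The second is obvious in the case (i). In the other cases \eqref{eq:onS} gives $V\te=O(\te)$ on $\Sigma$, and the Jacobi identity gives $\dif_\eta V\te=\{Vy,\te\}$, which vanishes on $\Sigma$. Hence $V\te=O(\te,\eta^2,y)$.

To prove \eqref{eq:onS} at a point of $S$, take it as the origin of $(t,z)$. Put $\be=y/\eta$. On the branch $\tau=\eta(1+\al^2\be^2)^{1/2}$ of $p=0$, the bicharacteristics parametrized by $t$ satisfy $\dot f=-\{p,f\}/2\tau$, that is
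\begin{gather*}
\dot\eta=\al^2\be+O(\eta,\be^3),\qquad\dot z=Vz+O(\be^2\eta),\\
\dot y=\te+k\eta+\al^2\be^2/2+O(\eta^2,\be\eta,\be^4).
\end{gather*}
We shall rescale this to a system $r\,dY/dr=F(r,Y)$ with smooth $F$. If $F(0,Y_0)=0$, such a system has a solution with $Y\to Y_0$ as $r\downarrow0$. Indeed $dr$ is a left eigenvector, with eigenvalue $1$, of the linearization of the field $r\dif_r+F\dif_Y$ at $(0,Y_0)$. So the unstable manifold of this point contains points with $r>0$. For the solutions so obtained $\eta\neq0$, while $\dot\eta,\dot y,\dot\tau\to0$ and $\dot z$ converges. They are therefore bicharacteristics tangent to $\Sigma$.

In the cases (i), (ii) put $t=r$, $\eta=r^2\hat\eta$, $y=r^3\hat y$, $z=r\hat z$. Modulo $O(r)$ we get
\begin{gather*}
r\hat\eta'=-2\hat\eta+\al^2\hat y/\hat\eta,\qquad r\hat z'=-\hat z+Vz,\\
r\hat y'=-3\hat y+r^{-2}\te+k\hat\eta+\al^2\hat y^2/2\hat\eta^2,
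\end{gather*}
where $r^{-2}\te$ is smooth and equals $\mp(V\vt)^2$ at $r=0$, $\hat z=Vz$. There is an equilibrium, with $\hat y=2\hat\eta^2/\al^2$, as soon as
\begin{equation}
\label{eq:quad}
4\hat\eta^2=\al^2\big(k\hat\eta\mp(V\vt)^2\big)
\end{equation}
has a real root $\hat\eta\neq0$. This happens whenever \eqref{eq:onS} fails.

In the case (iii) suppose first that $V\te\neq0$, with sign $\varsigma$. Put $t=\varsigma r^2$, $\eta=r^3\hat\eta$, $y=r^4\hat y$, $z=r^2\hat z$. Modulo $O(r)$ we get
\begin{gather*}
r\hat\eta'=-3\hat\eta+2\varsigma\al^2\hat y/\hat\eta,\qquad r\hat z'=-2\hat z+2\varsigma Vz,\\
r\hat y'=-4\hat y+2\varsigma(r^{-2}\te+\al^2\hat y^2/2\hat\eta^2).
\end{gather*}
At $r=0$, $\hat z=\varsigma Vz$ we have $r^{-2}\te=|V\te|$. There is an equilibrium with $15\hat\eta^2=8\al^2|V\te|$ and $\hat y=3\varsigma\hat\eta^2/2\al^2$, a contradiction. Thus $V\te=0$ on $S$, so $V\te=O(\te,\eta,y)$ and we can take $z_1=\te$. Now use the first scaling, except that $z_1=r^2\hat z_1$. Then $r\hat z_1'=-2\hat z_1+O(r)$, and we arrive at \eqref{eq:quad} with $V\vt=0$. Hence $k=0$.
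\qed

\section{Metric and weight symbols}
\label{sec:metric}

Let $h>0$ be small, $\ell=\log(1/h)$, and let $f^w$ be the Weyl quantization of $f(t,x',h\xi')$. Thus $\tau^w=hD_0-a_1^w$. A symbol is called \emph{smooth} if it is bounded with all its derivatives, uniformly in $h$.

Fix $\brho\in S\cup\Sigma^+$. Take a non-increasing $\zeta\in C^{\infty}(\R)$ with $\zeta(r)=1$ for $r\geq0$ and $\zeta(r)=-r$ for $r\leq-2$. Define
\begin{gather*}
w=(y^2+\eta^4+h)^{1/2},\qquad R=w\,\zeta(\te/w),\qquad J=\Big(1+\frac{\te^2}{R^2}+\frac{\nu^2}{R}\Big)^{1/4},\\
g=R^{-1}|dX|^2+R^{-2}(dy^2+d\te^2).
\end{gather*}
Then $R\approx w+\max(-\te,0)$, $R\geq h^{1/2}$ and $1\leq J\leq CR^{-1/2}$. As a function of $(y,\te,\eta)$, by homogeneity,
\begin{equation}
\label{eq:R}
|\dif_y^i\dif_\te^j\dif_\eta^lR|\leq CR^{1-i-j-l/2},\qquad yR_y\leq R.
\end{equation}
The last inequality holds because $yR_y=(\zeta(r)-r\zeta'(r))y^2/w$ at $r=\te/w$, and $r\zeta'(r)\geq0$.

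To define $g$ for all $X$, extend $\eta,y,\te,\nu$ to smooth symbols. Then add to $w^2$ the fourth power of a smooth symbol which vanishes near $\brho$ and equals $1$ wherever $\{y,\te\}\neq0$. Apart from the properties of $g$, all statements about symbols are made near $\brho$, and symbols defined only there are cut off. We write $f\in S(m)$ if $\dif_t^jf\in S(mR^{-j},g)$ for all $j$, uniformly in $t$ and $h$.

\begin{lem}
\label{lem:metric}
The metric $g$ is slowly varying and temperate for the calculus with parameter $h$, and its Planck function is at most $ChR^{-3/2}\leq Ch^{1/4}$. The weights $R$, $J$ are admissible, and $R\in S(R)$, $J\in S(J)$. If $m\geq cR$ is admissible, every smooth $f$ with $|f|\leq Cm$ belongs to $S(m)$.
\end{lem}

\pf
On a $g$-ball of small radius $\de$, the point $X$ moves by at most $\de R^{1/2}$. So $\eta$, $\nu$ and the forms $dy$, $d\te$ vary by $O(\de R^{1/2})$, and $y$, $\te$ vary by $O(\de R)$. Hence $R$, $J$ and $g$ change by bounded factors.

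Since $g\leq C|dX|^2/h$, the dual metric is at least $c|dX|^2/h$. Since $R$, $\te$, $\nu$, $dy$, $d\te$ are Lipschitz and $R\geq h^{1/2}$, the ratios of $R$, $J$, $g$ at two points $X$, $Y$ are bounded by a power of $C(1+|X-Y|^2/h)$. This is temperance.

A linear form of $g$-norm at most $1$ is $R^{-1/2}l+R^{-1}(l_1dy+l_2d\te)$ with $|l|,|l_j|\leq1$. Because $\{y,\te\}=0$, the Poisson bracket of two such forms is $O(R^{-3/2})$. This bounds the Planck function.

For smooth $f$ the derivatives of order at least $2$ have $g$-norm $O(R)$. If $|f|\leq Cm$, Taylor's formula on a small $g$-ball bounds the first derivative by $Cm$ too. This proves the last assertion. In particular $y\in S(R)$, $\eta\in S(R^{1/2})$, $\te\in S(|\te|+R)$ and $\nu\in S(|\nu|+R^{1/2})$. The chain rule and \eqref{eq:R} give $R\in S(R)$ and $J\in S(J)$.
\qed

We shall use the following facts, where $f_j\in S(m_j)$.

\begin{description}
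\item[(C1)] In the expansion $f_1\#f_2\sim f_1f_2+(h/2i)\{f_1,f_2\}+\cdots$, the term of order $j$ and the corresponding remainder belong to $S(m_1m_2(hR^{-3/2})^j)$. Even terms are symmetric in $f_1,f_2$ and odd terms are antisymmetric \cite[Theorem 18.5.4]{Hobook}. If $f_1$ is smooth they belong to $S(m_2(h/R)^j)$, since each derivative of $f_2$ costs at most $1/R$ and we may expand as far as we like.

\item[(C2)] Symbols in $S(1)$ give bounded operators \cite[Theorem 18.6.3]{Hobook}. Hence if $c\leq m_j\in S(m_j)$ and $f\in S(m_1m_2)$, parametrices of the $m_j^w$ give $|(f^wu,v)|\leq C\|m_1^wu\|\|m_2^wv\|$.

\item[(C3)] If $0\leq f\in S(R^3h^{-2})$, in particular if $0\leq f\in S(R^{-1})$, then $f^w\geq-C$. This is the Fefferman--Phong inequality \cite[Theorem 18.6.8]{Hobook}.

\item[(C4)] If $\psi\in S(\ell)$, the operators $e^{\pm\psi^w}$ have norms $O(h^{-C})$. By Taylor's formula and (C1),
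\[
e^{-\psi^w}Fe^{\psi^w}\sim F+[F,\psi^w]+\tfrac12[[F,\psi^w],\psi^w]+\cdots
\]
modulo $O(h^{\infty})$, for $F=f_1^w$ or $F=hD_0$. Each commutator gains $\ell hR^{-3/2}$. In particular $e^{\pm\psi^w}$ preserves microlocalization.
\end{description}

Proposition \ref{pro:geom} shows that $|\te|+|k|R^{1/2}+|V\te|\leq CJ^2R$. Lemma \ref{lem:metric}, \eqref{eq:normal} and \eqref{eq:R} then give
\begin{equation}
\label{eq:VR}
\te,\;Vy,\;V\te,\;VR\in S(J^2R),\qquad k\in S(J^2R^{1/2}).
\end{equation}

\begin{lem}
\label{lem:weight}
For every $\varep>0$ there is a real $\psi\in S(\ell)$ such that, near $\brho$,
\[
\{\tau+\eta,\psi\}\geq cR^{-1}-Ch^{-\varep},\qquad\{\tau-\eta,\psi\}\geq cJ^2-Ch^{-\varep}
\]
with some $c>0$.
\end{lem}

\pf
The case (i) is treated in Section \ref{sec:case1}. Otherwise $\nu=0$, so $J^2\approx1+\max(\te,0)/R$. Take
\[
\psi=\frac yR\log\frac Rh,\qquad\mbox{so that}\qquad
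\psi_y=\frac1R+\Big(\log\frac Rh-1\Big)\frac{R-yR_y}{R^2}\geq\frac1R .
\]
We have $\psi_y,\psi_\te=O(\ell/R)$ and $\psi_\eta=O(\ell/R^{1/2})$. Moreover $\psi_\te=0$ for $\te\geq0$, while $V\te=O(R)$ for $\te\leq0$. By \eqref{eq:normal} and \eqref{eq:commute} it follows that
\[
\{\tau\pm\eta,\psi\}=\psi_y\{\tau\pm\eta,y\}+O(\ell).
\]
It remains to note that $\{\tau+\eta,y\}\geq c$, and that $Vy\geq\max(\te,0)/2-CR$ because $|k|\leq C(|\te|^{1/2}+R^{1/2})$.
\qed

We turn to the decomposition. Put
\begin{equation}
\label{eq:Z}
\la=(1-R)\eta,\quad Z_1=\al y,\quad Z_2=(2R-R^2)^{1/2}\eta,\quad Z_3=(h\,\re b)^{1/2}.
\end{equation}
Then $Z_j\in S(R)$ and $a+h\re b=\la^2+\sum Z_j^2$. Let $\cI(m)$ be the set of sums $\sum f_jZ_j$ with $f_j\in S(m)$. It contains $S(m)y$, $S(mR^{1/2})\eta$ and $S(mh^{1/2})$. It also contains every $f\in S(mR)$ supported in $\{\te\geq-2w\}$, since $R\approx w$ there and $f=(f/w^2)(y^2+\eta^4+h)$.

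The error in replacing $f_jZ_j$ by $f_j\#Z_j$ lies in $S(mh^{3/4})\subset\cI(mh^{1/4})$. By iteration,
\begin{equation}
\label{eq:division}
f\in\cI(m)\quad\Longrightarrow\quad f^w=\sum f_j^wZ_j^w+O(h^{\infty})\;\;\mbox{with}\;\;f_j\in S(m).
\end{equation}

\begin{lem}
\label{lem:brackets}
We have $\im b,\;\{\tau,\la\}\in\cI(JR^{-1/2})$ and $\{\tau-\la,Z_j\}\in\cI(J^2)$.
\end{lem}

\pf
The symbol $\{\tau,\la\}$ lies in $S(1)\eta+S(1)y\subset\cI(R^{-1/2})$. By \eqref{eq:sub} and Lemma \ref{lem:metric}, $b_2$ lies in $S(JR^{1/2})$ and is supported in $\{\te\geq0\}$. This proves the first assertion. Next,
\[
\{\tau-\la,y\}=\big(\te+R\{\eta,y\}\big)+k\eta+\{R,y\}\eta+O(\eta^2,y).
\]
The first term lies in $S(J^2R)$ and vanishes where $\te\leq-2w$. The others lie in $\cI(J^2)$, by \eqref{eq:VR} and because $\{R,y\}\in S(R^{1/2})$. This settles $j=1$, since the first derivatives of $\la$ are in $S(1)$. For $j=2$ use
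\begin{gather*}
\{\tau-\la,\eta\}=V\eta+\{R,\eta\}\eta\in S(1)\eta+S(1)y,\\
\{\tau-\la,R\}=VR+R\{\eta,R\}\in S(J^2R).
\end{gather*}
Finally $\{\tau-\la,Z_3\}\in S(h^{1/2})$.
\qed

\section{Microlocal energy estimate}
\label{sec:energy}

Let $0<\ka<\ka'<\min(1,\ka+1/2)$ and $\si=\de h^{-\ka}$ with $0<\de\leq1$. Consider a point near which $a=\phi_1^2+\phi_2^2$; where $a>0$ we take $\phi_1=a^{1/2}$, $\phi_2=0$. Conjugation by a Gevrey weight will lead to operators
\begin{equation}
\label{eq:cP}
\left\{\begin{array}{l}
\cP=-\cD^2+\big(a+hb+h\si(c_1\phi_1+c_2\phi_2)+h^2\si^2c_0\big)^w,\\[3pt]
\cD=\tau^w+h\si c_3^w-ihG^w .
\end{array}\right.
\end{equation}
Here the $c_j$ are smooth complex symbols, $h^{\ka'}G$ is a smooth real symbol, and $G\geq\ga\si$ with a constant $\ga$. Put $|v|_h=\|v\|+\|hD_0v\|$.

\begin{pro}
\label{pro:micro}
Assume that $\ka>1/2$, or that the hypotheses of Theorem \ref{thm:main} hold near $(0,\bar X)$. There are a neighborhood $I\times\cU$ of $(0,\bar X)$ and a number $N_0$, independent of $\de$, $c_j$, $G$, with the following property. Let $\chi\in C_0^{\infty}(\cU)$, and suppose that $|v|_h\leq\cE$ and $|(1-\chi^w)v|_h=O(h^{\infty})\cE$ on $[t_0,t]\subset I$. If $\ga\geq\ga_0$ and $h$ is small, then
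\begin{equation}
\label{eq:micro}
|v(t)|_h\leq h^{-N_0}\Big(|v(t_0)|_h+\int_{t_0}^t\|\cP v\|\,dt'\Big)+O(h^{\infty})\cE .
\end{equation}
The $c_j$ enter $\ga_0$ only through bounds for them and their $X$-derivatives, and $\ga_0$ does not depend on $\de$ or $G$.
\end{pro}

\pf
All operators that we apply to $v$ preserve microlocalization and are polynomially bounded in $1/h$. So statements about symbols near $(0,\bar X)$ may be used as if they were global, with errors $O(h^{\infty})\cE$, which we omit.

We shall choose a real $\la$, a smooth $c_4$ and symbols $Z_j$, and put
\[
M=\cD+(\la+h\si c_4)^w,\qquad\La=\cD-(\la+h\si c_4)^w .
\]
Define operators $E_0$ and $E_j$ by
\[
\cP=-M\La+\sum(Z_j^w)^*Z_j^w+hE_0,\qquad[\La,Z_j^w]=hE_j .
\]
Then $U=(U_0,U')$, with $U_0=\La v$ and $U_j=Z_j^wv$, solves the system
\begin{equation}
\label{eq:system}
MU_0-\sum(Z_j^w)^*U_j=hE_0v-\cP v,\qquad\La U_j-Z_j^wU_0=hE_jv .
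\end{equation}
Its left-hand side is $(\cL-ihG^w+O(h\si))U$, where
\[
\cL=\begin{pmatrix}\tau+\la&-{}^t\bar Z\\-Z&(\tau-\la)\,{\rm Id}\end{pmatrix}^{\!w}
\]
is $hD_0$ plus a self-adjoint operator. The sharp G\aa rding inequality gives $G^w\geq\ga\si-C$. In each case below $ch|v|_h\leq\|U\|\leq C|v|_h$. So if
\begin{equation}
\label{eq:easy}
\|E_jv\|\leq C\si\|U'\|\qquad(j\geq0),
\end{equation}
then $\frac d{dt}\|U\|^2\leq2h^{-1}\|\cP v\|\|U\|$ for large $\ga$, and \eqref{eq:micro} follows. This disposes of the first two of the three cases.

\medskip
\noindent
{\it Case 1: $a(0,\bar X)>0$ or $\ka>1/2$.} Take $\la=c_4=0$ and $Z=(\phi_1,\phi_2,h\si)$. Then $\|v\|\leq C\si\|U'\|$, because either $a$ is elliptic or $h\si^2\geq1$. This gives \eqref{eq:easy}.

\medskip
From now on $\ka\leq1/2$, so that $h\si\leq h^{1/2}$. Note also that $h^{1-\ka'}\ell=o(\si h^{1/2})$.

\medskip
\noindent
{\it Case 2: the point lies in $\Sigma^-$.} Since $\{\phi_1,\phi_2\}\neq0$, there is $\la=l_1\phi_1+l_2\phi_2$ with $\{\tau-\la,\phi_j\}=O(\phi_1,\phi_2)$ for $j=1,2$. On $\Sigma$ we have $(1-|l|^2)\{\phi_1,\phi_2\}^2=-\Delta=\mu^2$. Hence $a-\la^2=q_1^2+q_2^2$, where $(q_1,q_2)$ is an invertible linear combination of $(\phi_1,\phi_2)$ and, after a choice of sign, $\{q_1,q_2\}=-\mu$ on $\Sigma$. By \eqref{eq:Mel} we can take
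\[
c_4=0,\qquad Z_1=q_1+iq_2,\qquad Z_2=h^{1/2}(\re b-\{q_1,q_2\})^{1/2}.
\]
As $\bar Z_1\#Z_1=q_1^2+q_2^2+h\{q_1,q_2\}+O(h^2)$, we have $\|\phi_j^wv\|+h^{1/2}\|v\|\leq C\|U'\|$. Both $\im b$ and $\{\tau,\la\}$ are $O(\phi_1,\phi_2)$. Thus each $E_j$ has symbol $\si O(\phi_1,\phi_2,h^{1/2})$, and \eqref{eq:easy} holds.

\medskip
\noindent
{\it Case 3: the point lies in $S\cup\Sigma^+$.} Take $\la$, $Z_j$ from \eqref{eq:Z}. Rewrite $c_1\phi_1+c_2\phi_2$ as $c_1\eta+c_2y$, with new $c_j$, and take $c_4=c_1/2$. By (C1), $\la\#\la-\la^2$ and $Z_j\#Z_j-Z_j^2$ belong to $S(h^2/R)\subset S(h^{3/2})$. The commutators of $G^w$ with $\la^w$ and $Z_j^w$ have symbols in $S(h^{1-\ka'})$. Therefore, modulo $S(\si h^{1/2})$, the symbols of $E_0$ and $E_j$ are
\[
i\,\im b+i\{\tau,\la\}+\si(c_1R\eta+c_2y)\qquad\mbox{and}\qquad-i\{\tau-\la,Z_j\}.
\]
By Lemma \ref{lem:brackets} and \eqref{eq:division}, the system \eqref{eq:system} becomes
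\begin{equation}
\label{eq:closed}
(\cL-ihG^w)U=h\begin{pmatrix}0&K_0\\0&K_1\end{pmatrix}^{\!w}U+h\si K_2^wU-\begin{pmatrix}\cP v\\0\end{pmatrix}.
\end{equation}
Here $K_0\in S(JR^{-1/2})$ and $K_1\in S(J^2)$ do not depend on $\de$, $c_j$, $G$, and $K_2\in S(1)$.

Take $\psi$ from Lemma \ref{lem:weight} with $\varep=\ka/2$. Put $W=e^{-N\psi^w}$ and $\tilde U=WU$. We conjugate \eqref{eq:closed} by $W$, using (C4). For small $h$ the $K_j$ stay in their classes, with bounds independent of $N$, and $G^w$ changes by $O(h^{1-\ka'}\ell/h^{1/2})=o(\si)$.

The first commutator $[\cL,\psi^w]$ is skew-adjoint, with symbol in $S(h\ell/R)$. So the second is self-adjoint, and the higher ones are $O(h\ell^3)$ because $R^{-1}(hR^{-3/2})^2\leq1$. Moreover $\{R\eta,\psi\}\in S(\ell)$. Hence, modulo a self-adjoint operator and $O(h\ell^3)$,
\[
W\cL W^{-1}=hD_0-ihN\begin{pmatrix}\{\tau+\eta,\psi\}&-{}^t\{Z,\psi\}\\-\{Z,\psi\}&\{\tau-\eta,\psi\}\,{\rm Id}\end{pmatrix}^{\!w},
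\]
where $\{Z_j,\psi\}\in S(\ell R^{-1/2})$.

Put $Y_0=\|(R^{-1/2})^w\tilde U_0\|$ and $Y_1=\|J^w\tilde U'\|$. By (C1), $(R^{-1})^w$ and $(J^2)^w$ differ from the squares of $(R^{-1/2})^w$ and $J^w$ by bounded operators. Apply Lemma \ref{lem:weight} and (C3) to the diagonal entries, and (C2) to the other entries and to $K_0$, $K_1$. We obtain
\begin{align*}
\frac12\frac d{dt}\|\tilde U\|^2\leq{}&-cN(Y_0^2+Y_1^2)+C(Y_0Y_1+Y_1^2)+C_N\ell\,Y_0\|\tilde U\|\\
&+\big(C'\si-\ga\si+C_Nh^{-\ka/2}\big)\|\tilde U\|^2+h^{-1}\|W\cP v\|\|\tilde U\|,
\end{align*}
where only $C'$ depends on the $c_j$. Fix $N$ so large that the first line is at most $C\ell^2\|\tilde U\|^2$. If $\ga\geq C'+1$ and $h$ is small, the right-hand side is then at most its last term. Since $\|W^{\pm1}\|$ is bounded by a fixed power of $1/h$, integration gives \eqref{eq:micro}.
\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

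Let $\ka=1/s$, and fix $\ka'$ with $\max(\ka,1/2)<\ka'<\min(1,\ka+1/2)$. Multiplying the $A_j$ on the left by a Gevrey cutoff, we may assume that their symbols have compact support in $x'$.

We first damp the operator away from the origin. Choose $\chi_1,\ldots,\chi_4\in\ga_0^{(s)}(\R^n)$ with values in $[0,1]$ and supported where the hypotheses hold. We require that $\chi_1=1$ near $0$, say on $\Omega$, and that $\chi_{j+1}=1$ near ${\rm supp}\,\chi_j$. Put $P'=-(D_0-A')^2+B'$, where
\[
A'=\chi_3A+i(1-\chi_2)\lr{D'}^{\ka'},\qquad B'=\chi_3^2B+\chi_1A(A'-A).
\]
The last term of $B'$ is of order $-\infty$. It is chosen so that $P'u=Pu$ in $\Omega$ for all $u$.

Next we conjugate. Let $F$ be an operator of order $m$ whose symbol $f$ is as in Remark \ref{rem:meaning} and has compact support in $x'$. The symbol of $F(r)=e^{r\lr{D'}^\ka}Fe^{-r\lr{D'}^\ka}$ is
\[
(2\pi)^{-n}\int e^{ix'\xi''}e^{r(\lr{\xi'+\xi''}^\ka-\lr{\xi'}^\ka)}\hat f(\xi'',\xi')\,d\xi''.
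\]
The Fourier transform $\hat f$ of $f$ in $x'$ decays like $e^{-c|\xi''|^\ka}$, and $|\lr{\xi'+\xi''}^\ka-\lr{\xi'}^\ka|\leq|\xi''|^\ka$. So this symbol is bounded in $S^m_{1,0}$ for small $|r|$. The same then holds for products, adjoints and Fourier multipliers, hence for $A'$ and $B'$. Since $dF(r)/dr=[\lr{D'}^\ka,F(r)]$, Taylor's formula gives
\begin{equation}
\label{eq:conj}
F(r)=F+r[\lr{D'}^\ka,F]+r^2\,{\rm Op}\,S^{m-2+2\ka}_{1,0},
\end{equation}
and a similar expansion to any order.

Let $T=1/2\ga$, and let $r=r(t)$ satisfy $|r|\leq\de$ and $dr/dt=-\ga\de$ on $[0,T]$. Put
\[
\tilde P=e^{r\lr{D'}^\ka}P'e^{-r\lr{D'}^\ka}=-\tilde D^2+B'(r),\qquad\tilde D=D_0-A'(r)-i\ga\de\lr{D'}^\ka .
\]

\begin{pro}
\label{pro:global}
There are $\ga$ and $N_1$ such that, for all small $\de>0$ and all $u\in C^2([0,T];H^{\infty})$, the quantity $E(t)=\|u(t)\|+\|\tilde Du(t)\|$ satisfies
\[
\sup_{[0,T]}E\leq C_\de\,\Theta,\qquad\Theta=\|u(0)\|_{H^{N_1}}+\|\tilde Du(0)\|_{H^{N_1}}+\int_0^T\|\tilde Pu\|_{H^{N_1}}dt .
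\]
\end{pro}

\pf
Consider $(0,\bar X)$ with $\bar x'\in{\rm supp}\,\chi_4$ and $2\leq|\bar\xi'|\leq4$. By \eqref{eq:conj}, $h^2\tilde P$ agrees microlocally near this point with an operator \eqref{eq:cP}, in which $a_1$, $\phi_j$ are replaced by $\chi_3a_1$, $\chi_3\phi_j$ and
\[
G=\ga\de\lr{\xi'/h}^\ka+(1-\chi_2)\lr{\xi'/h}^{\ka'}.
\]
For small $h$, the bounds for the $c_j$ and their $X$-derivatives are independent of $\ga$ and $\de$. If $\chi_2(\bar x')=1$, the symbols $a_1$, $a$, $b$ are unchanged near the point, and Proposition \ref{pro:micro} applies. If $\chi_2(\bar x')<1$, then $G\geq ch^{-\ka'}$ near the point. The proposition then applies with $\ka$ replaced by a number between $\max(\ka,1/2)$ and $\ka'$.

Take $\chi_0,\chi\in C_0^{\infty}(\cU)$ with $\chi=1$ near ${\rm supp}\,\chi_0$. Take a smooth $\varphi(X)\geq0$ equal to $0$ near ${\rm supp}\,\chi_0$ and to $1$ near ${\rm supp}\,d\chi$. With $N_1=N_0+2$, put $K=e^{-N_1\ell\varphi^w}$. This operator is uniformly bounded. Modulo $O(h^{\infty})$ it acts as $1$ near ${\rm supp}\,\chi_0$ and as $h^{N_1}$ near ${\rm supp}\,d\chi$. By the expansion in (C4), now with a gain $h\ell$ at each step, $K\cP K^{-1}$ is again of the form \eqref{eq:cP}, and the $c_j$ change by $o(1)$.

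Apply \eqref{eq:micro} to this operator and to $v=K\chi^wu$, with $\cE=C\sup_{[0,t]}E$. The commutator $K[h^2\tilde P,\chi^w]u$ is $O(h^{N_1})\cE$. Since $\chi^w$ localizes to frequencies of size $1/h$, we get
\begin{equation}
\label{eq:piece}
\|\chi_0^wu(t)\|+\|\chi_0^w\tilde Du(t)\|\leq Ch\Big(\Theta+\sup_{[0,t]}E\Big).
\end{equation}
By compactness finitely many points $\bar X$ suffice, and we fix $\ga$ and $N_1$ large enough for all of them.

Summing \eqref{eq:piece} over these points and over dyadic $h\leq h_0$, we obtain the same bound, with $h_0$ in place of $h$, for $(1-Q)u$ and $(1-Q)\tilde Du$. Here $Q=1-\chi_4+\chi_4\varphi_0(h_0D')$, with a suitable $\varphi_0\in C_0^{\infty}$ equal to $1$ near $0$.

For the remaining part, note that $QB'(r)$ and $[\tilde D,Q]$ are bounded. So $\tilde D(Qu)$ and $\tilde D(Q\tilde Du)$ have norms at most $C(E+\|\tilde Pu\|)$. For large $\ga$, \eqref{eq:conj} and the sharp G\aa rding inequality give $\im(A'(r)+i\ga\de\lr{D'}^\ka)\geq-C$. The usual energy estimate for $\tilde D$ yields
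\[
\|Qu(t)\|+\|Q\tilde Du(t)\|\leq C_{h_0}\Big(\Theta+\int_0^tE\,dt'\Big).
\]
Add the two bounds, take $h_0$ small, and apply Gronwall's lemma.
\qed

Take $r=\de(1-\ga t)\geq\de/2$. Proposition \ref{pro:global} gives uniqueness and continuous dependence for $P'$ in $\cG$.

For existence we may subtract a function linear in $t$ and assume that the initial data vanish. Taking the adjoint replaces $P_{sub}$ by its complex conjugate, and reversing time is a symplectic change, so the hypotheses are preserved. After both operations the damping term has its original sign, and $-r$ is decreasing. Hence the proposition holds for $\tilde P^*$ backward in time:
\[
\sup_{[0,T]}\|\phi\|\leq C\int_0^T\|\tilde P^*\phi\|_{H^{N_1}}dt\qquad\mbox{if}\;\;\phi(T)=D_0\phi(T)=0 .
\]
For $\de$ small, depending on $f$, the Hahn--Banach theorem gives $\tilde u\in L^{\infty}(0,T;H^{-N_1})$ solving $\tilde P\tilde u=e^{r\lr{D'}^\ka}f$ with zero Cauchy data. Then $u=e^{-r\lr{D'}^\ka}\tilde u$ solves $P'u=f$, and the equation shows that $u\in C^{\infty}([0,T];\cG)$.

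Finally let $P$ be a differential operator with coefficients in $\ga^{(s)}$. The hypotheses are preserved by the change $x_0\to x_0+|x'|^2$ and by division by a positive function. After this change a solution with zero Cauchy data, extended by zero, has small compact support in $x'$ for small $t$. Pairing it with Gevrey solutions of the adjoint problem shows that it vanishes near the origin. This is Holmgren's argument, and it completes the proof.
\qed

\section{Weight symbol in the case (i)}
\label{sec:case1}

It remains to prove Lemma \ref{lem:weight} when $\te=-\vt^2$. Now $R\approx w+\vt^2$, $J^2\approx1+|\nu|R^{-1/2}$ and $H_\eta R=R_y$. It suffices to find $\psi\in S(\ell)$ with
\begin{equation}
\label{eq:goal}
H_\eta\psi\geq c/R,\qquad V\psi\geq c|\nu|R^{-1/2}-C\om\ell,\qquad\om=h^{-\varep/2}.
\end{equation}
If $\nu=V\vt$ had a fixed sign, a logarithmic function of $\pm\vt$ would do. In general we let the weight increase at each change of sign of $\nu$. We detect these changes through the signs of the higher derivatives $V^j\vt$, as in the Budan--Fourier rule. The underlying bound for the integral of $|\nu|R^{-1/2}$ is of the kind found in \cite{CJS}.

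Fix $m$ with $(m+1)\varep>1/2$, and a small $\ep_0>0$. For $0\leq j\leq m$ and $|\be|\leq\ep_0^2$ put
\begin{gather*}
f_j=\om^{-j}V^j\vt,\qquad r_j=(R+f_1^2+\cdots+f_j^2)^{1/2},\\
T_j^{\pm}(\be)=\pm f_j+\ep_0y/r_j+\be r_j,\qquad\Omega_j^{\pm}=\{\pm f_{j+1}\geq-r_j\},
\end{gather*}
where $f_{m+1}$ is defined in the same way. Then $r_j$ is an admissible weight, and $r_j,T_j^{\pm}\in S(r_j)$. By \eqref{eq:R},
\[
H_\eta(y/r_j)\geq1/(2r_j)-C,\qquad|H_\eta r_j|\leq C/r_j,\qquad|H_\eta f_j|\leq C .
\]
By \eqref{eq:VR}, $|Vy|+|VR|\leq C\om r_0(r_0+|f_1|)$. Since $Vf_j=\om f_{j+1}$, this gives
\[
|Vr_j|+|V(y/r_j)|\leq C\om(r_j+|f_{j+1}|).
\]
Choose $\ep_0$ small, and then shrink the neighborhood and $h$ so that the $r_j$ are small. We obtain
\begin{equation}
\label{eq:T}
H_\eta T_j^{\pm}\geq c/r_j\;\;\mbox{everywhere},\qquad VT_j^{\pm}\geq\om(|f_{j+1}|/2-Cr_j)\;\;\mbox{on }\Omega_j^{\pm}.
\end{equation}

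Let $\Phi$ be smooth and increase from $0$ to $1$, with $\Phi'$ supported in $[-\ep_0^2,\ep_0^2]$. With $F(r)={\rm arcsinh}(r/h)$, define
\[
\psi_0^{\pm}=\int F(T_0^{\pm}(\be))\Phi'(\be)\,d\be .
\]
Taking $T_0^{\pm}(\be)/r_0$ as the variable of integration shows that $\psi_0^{\pm}\in S(\ell)$. We also have
\[
c/r_0\leq\int F'(T_0^{\pm}(\be))\Phi'(\be)\,d\be\leq C\ell/r_0 .
\]
By \eqref{eq:T}, $\psi_0^{\pm}$ satisfies the first inequality of \eqref{eq:goal} everywhere and the second on $\Omega_0^{\pm}$.

Suppose that $\psi_{j-1}^{\pm}\in S(\ell)$ satisfies the first inequality everywhere and the second on $\Omega_{j-1}^{\pm}$. Put
\[
\Phi_j^{\pm}=\Phi(T_j^{\pm}(0)/r_j),\qquad\psi_j^{\pm}=\Phi_j^{\pm}(\psi_{j-1}^{\pm}+C_j\ell)+(1-\Phi_j^{\pm})\psi_{j-1}^{\mp},
\]
where $C_j$ is so large that $C_j\ell\geq|\psi_{j-1}^+-\psi_{j-1}^-|$. The support of $\Phi_j^{\pm}$ lies in $\{\pm f_j\geq-r_j/2\}\subset\Omega_{j-1}^{\pm}$. Likewise the support of $1-\Phi_j^{\pm}$ lies in $\Omega_{j-1}^{\mp}$. So the terms in which $\psi_{j-1}^{\pm}$ is differentiated satisfy \eqref{eq:goal}.

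The remaining term is a derivative of $\Phi_j^{\pm}$ times a factor between $0$ and $C\ell$. This derivative equals $\Phi'/r_j$ times the same derivative of $T_j^{\pm}(\be)$, evaluated at $\be=-T_j^{\pm}(0)/r_j$. By \eqref{eq:T}, $H_\eta\Phi_j^{\pm}\geq0$ everywhere and $V\Phi_j^{\pm}\geq-C\om$ on $\Omega_j^{\pm}$. Thus $\psi_j^{\pm}$ satisfies the first inequality of \eqref{eq:goal} everywhere and the second on $\Omega_j^{\pm}$.

Finally $|f_{m+1}|\leq C\om^{-m-1}\leq h^{1/4}\leq r_m$ for small $h$. So $\Omega_m^+$ is the whole neighborhood, and $\psi=\psi_m^+$ satisfies \eqref{eq:goal}.
\qed

\end{document}
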